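\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lemA}{Lemma A}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\sh}{sh}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\HH}{\mathcal H}
\newcommand{\g}{\mathfrak g}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fL}{\mathfrak L}
\newcommand{\vac}{\mathbf 1}
\newcommand{\bk}{\mathbf k}
\newcommand{\ot}{\otimes}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\DY}{\widehat{\mathcal{DY}}}
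\newcommand{\tor}{\mathrm{tor}}

\begin{document}

\title{Double Yangians and ordinary $\hbar$-adic vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a symmetrizable generalized Cartan matrix and let $\ell\in\C$. Kong and Li identified the restricted modules of level $\ell$ for the double Yangian $\DY(A)$ with the modules for an $\hbar$-adic weak quantum vertex algebra $\V_A(\ell)$. We show that no braiding is needed: $\V_A(\ell)$ has an ordinary $\hbar$-adic vertex algebra structure with the same modules. We then prove that outside finite type one cannot remove $\hbar$ as well. At every level, the category of restricted modules is not equivalent to the category of $U[[\hbar]]$-modules for any (nonlocal) vertex algebra $U$ over $\C$. In particular, the new vertex algebras are nontrivial deformations in all affine and indefinite types.
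\end{abstract}
\maketitle

\section{Introduction}

The currents of an affine Lie algebra are mutually local, and for this reason its restricted modules of a given level are the modules for a vertex algebra. The Drinfeld currents of a double Yangian commute only up to rational factors. The search for a substitute for the affine vertex algebra in this situation is one of the sources of the theory of quantum vertex algebras.

Etingof and Kazhdan (see \cite{EK}) weakened locality to $\mathcal S$-locality, where $\mathcal S$ is a quantum Yang-Baxter operator, and quantized the affine vertex algebras of type $A$ in this sense. The other classical types were treated in \cite{BJK}. Li (see \cite{Li}) developed the wider framework of $\hbar$-adic nonlocal and weak quantum vertex algebras. Jing, Kong, Li and Tan (see \cite{JKLT}) produced quantum vertex algebras by twisting vertex algebras with vertex bialgebras.

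Our starting point is the work of Kong and Li \cite{KL1}. They attached a centrally extended double Yangian $\DY(A)$ to each symmetrizable generalized Cartan matrix (GCM) $A$. Their main theorem makes the universal vacuum module $\V_A(\ell)$ an $\hbar$-adic weak quantum vertex algebra whose module category is the category $\R_\ell(A)$ of restricted $\DY(A)$-modules of level $\ell$. The simply-laced case at level one was related to lattice vertex algebras in \cite{KL2}. Recently, Kong (see \cite{Ko}) showed that $\V_A(\ell)$ is an $\hbar$-adic quantum vertex algebra, and realized it as a quotient of a twist of a vertex algebra.

In this paper, we strengthen the theorem of Kong and Li by dispensing with the Yang-Baxter operator. For every $A$ and $\ell$, we construct an \emph{ordinary} $\hbar$-adic vertex algebra structure on $\V_A(\ell)$ whose module category is $\R_\ell(A)$ (Theorem \ref{main1}). One may then hope for more, namely that the vertex algebra can be taken to be $U[[\hbar]]$ with $U$ defined over $\C$. We disprove this for every $A$ which is not of finite type, at every level. In fact, there is no $\C[[\hbar]]$-linear equivalence between $\R_\ell(A)$ and the module category of any such $U[[\hbar]]$, even with $U$ nonlocal (Theorem \ref{main2}). The hypothesis on $A$ is necessary, since in finite type a Sugawara argument trivializes the deformation at non-critical levels (Proposition \ref{finite}). We do not address triviality in finite type at the critical level.

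We now comment on the proofs. Ding and Feigin (see \cite{DF}) observed that a Drinfeld current of $U_q(\wh{\mathfrak{sl}}_2)$ commutes with itself after multiplication by a suitable Cartan half current. We use the inverse square root of $H_i^+(z)$. This makes all the currents mutually local at once, and it does not require $A$ to be invertible. For the second theorem, we show that modules killed by $\hbar$ lift functorially to first order in $\hbar$. For $U[[\hbar]]$, every such lifting extends to second order, whereas for $\DY(A)$ we find an explicit obstruction. To evaluate it we need a sufficiently large restricted module. We construct one with shuffle algebras and a bialgebra argument in the spirit of Enriquez \cite{En}.

The contents are as follows. Section 2 collects basic facts on $\hbar$-adic vertex algebras. In Section 3, we give the local current presentation and prove the first main theorem. In Section 4, we study induced modules, and in Section 5 we prove the second main theorem. A lemma on Kac-Moody algebras is proved in the Appendix.

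We write $\delta(z,w)=z^{-1}\delta(w/z)$. For $f\in\C[x,x^{-1}][[\hbar]]$, the series $f(z-w)$ is expanded in nonnegative powers of $w$, and $f(-w+z)$ in nonnegative powers of $z$. Shifts of a variable by multiples of $\hbar$ are defined by Taylor's formula. Closures and completions are $\hbar$-adic.

\section{$\hbar$-adic vertex algebras and their modules}

In this section, we fix terminology and record two lemmas. We refer to \cite{LL} for vertex algebras and to \cite{Li} for the $\hbar$-adic setting.

Let $W$ be a topologically free $\C[[\hbar]]$-module. A series in $(\End W)[[z_1^{\pm1},\dots,z_n^{\pm1}]]$ is \emph{truncated} if it maps $W/\hbar^kW$ into $(W/\hbar^kW)((z_1,\dots,z_n))$ for every $k$. Truncated series in one variable are called \emph{fields}, and they form the space $\E_\hbar(W)$. We denote the singular and regular parts of a field $a(z)$ by $a^+(z)$ and $a^-(z)$. A set of fields is \emph{local} if its members are mutually local on each $W/\hbar^kW$.

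\begin{de}
An \emph{$\hbar$-adic vertex algebra} is a topologically free $\C[[\hbar]]$-module $V$ with a vector $\vac$ and a $\C[[\hbar]]$-linear map $Y:V\to\E_\hbar(V)$ making each $V/\hbar^kV$ a vertex algebra. A \emph{$V$-module} is a topologically free module $W$ with a $\C[[\hbar]]$-linear map $Y_W:V\to\E_\hbar(W)$ making each $W/\hbar^kW$ a $V/\hbar^kV$-module. It is \emph{faithful} if $Y_W$ is injective.
\end{de}

The nonlocal versions are obtained by requiring only weak associativity in place of the Jacobi identity.

\begin{lem}\label{local}
Every local subset of $\E_\hbar(W)$ lies in an $\hbar$-adic vertex algebra $L\subset\E_\hbar(W)$ with vacuum $1_W$, for which $W$ is a faithful module with $Y_W(a(x),z)=a(z)$.
\end{lem}

\begin{proof}
Let $L$ be a maximal local set containing the given one. By maximality and Dong's lemma, $L$ is a closed submodule which contains $1_W$ and is stable under all $n$-th products. Moreover, $\hbar a\in L$ implies $a\in L$. Thus $L$ is topologically free, and $L/\hbar^kL$ is a local space of fields on $W/\hbar^kW$ which is closed under products. Now apply \cite[Section 5.5]{LL} for each $k$.
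\end{proof}

For $f\in\C[x,x^{-1}][[\hbar]]$, set
\[
[a(z),b(w)]_f=f(z-w)a(z)b(w)-f(-w+z)b(w)a(z).
\]

\begin{lem}\label{iterate}
Let $W$ be a module for an $\hbar$-adic vertex algebra $V$, and let $u,v,u^1,\dots,u^n\in V$.

(1) We have
\[
[Y_W(u,z),Y_W(v,w)]_f=\sum_{m\ge0}Y_W\big(\Res_xx^mf(x)Y(u,x)v,w\big)\frac{\partial_w^m}{m!}\delta(z,w).
\]

(2) With $u(z)=Y_W(u,z)$, we have $Y_W(e^{\hbar u_{-1}}\vac,z)=e^{\hbar u^-(z)}e^{\hbar u^+(z)}$.

(3) Let $\phi\in\C[(z_s-z_t)^{\pm1},(z_s-w)^{\pm1}][[\hbar]]$, expanded in the region $|z_1|>\dots>|z_n|>|w|$. Suppose that
$\Phi_W=\phi\, Y_W(u^1,z_1)\cdots Y_W(u^n,z_n)Y_W(v,w)$
and the analogous series $\Phi_V$ are truncated. Then $v(y)=\phi(y,0)Y(u^1,y_1)\cdots Y(u^n,y_n)v$ lies in $V[[y_1,\dots,y_n]]$, and
\[
\Phi_W(w+y_1,\dots,w+y_n,w)=Y_W(v(y),w).
\]
\end{lem}

\begin{proof}
Work modulo $\hbar^k$. For (1), multiply the Jacobi identity by $f(x)$ and take $\Res_x$. For (2), iterate the formula $Y_W(u_{-1}v,z)=u^-(z)Y_W(v,z)+Y_W(v,z)u^+(z)$.

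When $\phi$ is a polynomial divisible by a high power of the product of all the differences, the identity in (3) is the usual associativity. So in general it holds after multiplication by a nonzero polynomial in $y$. This factor can be cancelled, as both sides are iterated Laurent series in $y_1,\dots,y_n$. The case $W=V$ shows that $v(y)$ is a power series.
\end{proof}

\section{Double Yangians and $\hbar$-adic vertex algebras}

In this section, we present the double Yangian by local currents and construct the associated vertex algebra.

\subsection{The double Yangian at level $\ell$}
Fix a symmetrizable GCM $A=[a_{ij}]_{i,j\in I}$ with $I$ finite, and relatively prime positive integers $r_i$ such that $b_{ij}=r_ia_{ij}$ is symmetric. Fix $\ell\in\C$, and set
\[
c=\ell\hbar,\qquad g_{ij}(x)=\frac{x+b_{ij}\hbar}{x-b_{ij}\hbar},\qquad
\gamma_{ij}(x)=\frac{\log g_{ij}(x)}{2\hbar}=\frac{b_{ij}}x+O(\hbar^2).
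\]
Note that $\gamma_{ij}$ is odd in $x$ and even in $\hbar$.

In \cite[Definition 5.1]{KL1}, $\DY(A)$ is generated by currents $H_i^\pm(z)$, $X_i^\pm(z)$ and a central element $\kappa$. Put $\kappa=\ell$ and change generators by
\[
H_i^\pm(z)=\exp(\pm2\hbar h_i^\pm(z)),\qquad
X_i^\pm(z\pm c/2)=x_i^\pm(z)=\sum_{n\in\Z}x_{i,n}^\pm z^{-n-1},
\]
where $h_i^+(z)$ and $h_i^-(z)$ are the singular and regular parts of $h_i(z)=\sum_nh_{i,n}z^{-n-1}$. The defining relations then read
\begin{align*}
\text{(R1)}\quad&[h_i^\pm(z),h_j^\pm(w)]=0,\quad
[h_i^+(z),h_j^-(w)]=\frac{\gamma_{ij}(z-w-c)-\gamma_{ij}(z-w+c)}{2\hbar},\\
\text{(R2)}\quad&[h_i^+(z),x_j^\pm(w)]=\pm\gamma_{ij}(z-w)x_j^\pm(w),\\
&[h_i^-(z),x_j^\pm(w)]=\pm\gamma_{ij}(w-z\pm c)x_j^\pm(w),\\
\text{(R3)}\quad&[x_i^+(z),x_j^-(w)]=\frac{\delta_{ij}}{2r_i\hbar}\big(H_i^+(w)\delta(z,w)-H_i^-(w-c)\delta(z,w-2c)\big),\\
\text{(R4)}\quad&(z-w\mp b_{ij}\hbar)x_i^\pm(z)x_j^\pm(w)=(z-w\pm b_{ij}\hbar)x_j^\pm(w)x_i^\pm(z),\\
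\text{(R5)}\quad&\sum_{\sigma\in S_n}[x_i^\pm(z_{\sigma(1)}),\dots[x_i^\pm(z_{\sigma(n)}),x_j^\pm(w)]\cdots]=0\quad(i\ne j,\ n=1-a_{ij}).
\end{align*}

\begin{de}
Let $D$ be the quotient of the completed free algebra on the $h_{i,n}$, $x_{i,n}^\pm$ by the closed ideal of the relations (R1)--(R5). A $D$-module is \emph{restricted} if it is topologically free and the $h_i(z)$, $x_i^\pm(z)$ act as fields. These modules form the category $\R_\ell(A)$.
\end{de}

\begin{rem}
The definition in \cite{KL1} also lists the elements $h_{i,0}$ as central. We omit this condition. Since $[h_{i,0},x_i^\pm(w)]=\pm2r_ix_i^\pm(w)$, it would force $x_i^\pm(w)=0$, and it is not imposed in the construction of $\V_A(\ell)$ given there.
\end{rem}

The relations are homogeneous for $\deg h_{i,n}=\deg x_{i,n}^\pm=n$ and $\deg\hbar=1$. From (R2) we get
\begin{equation}\label{conj}
\begin{split}
H_i^+(z)x_j^\pm(w)&=g_{ij}(z-w)^{\pm1}x_j^\pm(w)H_i^+(z),\\
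H_i^-(z\pm c)x_j^\pm(w)&=g_{ij}(-w+z)^{\pm1}x_j^\pm(w)H_i^-(z\pm c).
\end{split}
\end{equation}

The next lemma is a variant of the results in the Appendix of \cite{KL1}.

\begin{lem}\label{restricted}
Let $W$ be a topologically free $D$-module, topologically generated by a vector $w$ such that $h_{i,n}w$ and $x_{i,n}^\pm w$ tend to $0$ as $n\to\infty$. Then $W$ is restricted.
\end{lem}

\begin{proof}
Suppose that $v\in W/\hbar^kW$ is killed by all generators of large index. We must show the same for any generator applied to $v$. Modulo $\hbar^k$, the commutators in (R1)--(R3) are homogeneous polynomials of bounded length in commuting generators. Hence they kill $v$ when the sum of the two indices is large.

It remains to consider $x_{i,n}^\pm x_{j,m}^\pm v$, which is zero for large $m$. If $x_{i,n}^\pm x_{j,m+1}^\pm v=0$ for large $n$, then (R4) gives $x_{i,n+1}^\pm x_{j,m}^\pm v=\pm b_{ij}\hbar\, x_{i,n}^\pm x_{j,m}^\pm v$ for large $n$. Iterate $k$ times and use descending induction on $m$.
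\end{proof}

We use the following form of the Serre relation (see \cite[Lemmas 4.5, 4.6 and Theorem 4.13]{KL1}; cf.\ \cite{CJKT}).

\begin{prop}\label{serre}
Let $x_i^\pm(z)$ be fields on a topologically free module which satisfy (R4). Let $i\ne j$, $n=1-a_{ij}$ and $\xi_s=(n+1-2s)r_i\hbar$. Then
\[
N_{ij}^\pm=\prod_{s<t}\frac{z_s-z_t\mp b_{ii}\hbar}{z_s-z_t}\prod_s(z_s-w\mp b_{ij}\hbar)\;x_i^\pm(z_1)\cdots x_i^\pm(z_n)x_j^\pm(w)
\]
is truncated and symmetric in the $z_s$. Relation (R5) holds if and only if $N_{ij}^\pm$ vanishes at $z_s=w+\xi_s$, $1\le s\le n$.
\end{prop}

\subsection{Local current presentation}
Let $h_i(z)$, $x_i^\pm(z)$ be any fields on a topologically free module $W$. Set $K_i(z)=\exp(-\hbar h_i^+(z))$ and
\begin{equation}\label{newfields}
E_i^\pm(z)=x_i^\pm(z)K_i(z),\qquad B_i(z)=h_i^-(z)+\cosh(c\partial_z)h_i^+(z).
\end{equation}
As $K_i(z)$ and $\cosh(c\partial_z)$ are invertible, this is a bijective change of families of fields. Define also
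\begin{gather*}
\sigma_{ij}(x)=\frac{\gamma_{ij}(x-2c)-\gamma_{ij}(x+2c)}{4\hbar},\qquad
\tau_{ij}(x)=\frac{\gamma_{ij}(x-c)+\gamma_{ij}(x+c)}2,\\
\varphi_{ij}(x)=x(1-b_{ij}^2\hbar^2x^{-2})^{1/2},\qquad
C_i(z)=e^{-2\hbar B_i^-(z)}e^{-2\hbar B_i^+(z)}.
\end{gather*}
As functions of $x$, the series $\sigma_{ij}$ is even, while $\tau_{ij}$ and $\varphi_{ij}$ are odd.

\begin{thm}\label{presentation}
Relations (R1)--(R4) are equivalent to
\begin{align*}
\textup{(L1)}\quad&[B_i(z),B_j(w)]=\sigma_{ij}(z-w)-\sigma_{ij}(-w+z),\\
\textup{(L2)}\quad&[B_i(z),E_j^\pm(w)]=\pm\big(\tau_{ij}(z-w)-\tau_{ij}(-w+z)\big)E_j^\pm(w),\\
\textup{(L3)}\quad&[E_i^+(z),E_j^-(w)]_{g_{ij}^{-1/2}}=\frac{\delta_{ij}}{2r_i\hbar}\big(\delta(z,w)-C_i(w-c)\delta(z,w-2c)\big),\\
\textup{(L4)}\quad&[E_i^\pm(z),E_j^\pm(w)]_{\varphi_{ij}}=0.
\end{align*}
Assume that they hold. Then the set $\{B_i(z),E_i^\pm(z)\mid i\in I\}$ is local. For $i\neq j$ and $n=1-a_{ij}$, the series
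\[
\Phi_{ij}^\pm=\prod_{s<t}\frac{\varphi_{ii}(z_s-z_t)}{z_s-z_t}\prod_s\varphi_{ij}(z_s-w)\;E_i^\pm(z_1)\cdots E_i^\pm(z_n)E_j^\pm(w)
\]
is truncated, and (R5) is equivalent to
\[
\textup{(L5)}\quad\Phi_{ij}^\pm(w+\xi_1,\dots,w+\xi_n,w)=0.
\]
\end{thm}

\begin{proof}
Separating singular and regular parts, (L1) says that $[B_i^\pm(z),B_j^\pm(w)]=0$ and $[B_i^+(z),B_j^-(w)]=\sigma_{ij}(z-w)$. This is (R1) with $\cosh(c\partial)$ applied. Given (R1), we have
\begin{equation}\label{hK}
[h_i^-(z),K_j(w)]=\tfrac12\big(\gamma_{ij}(w-z-c)-\gamma_{ij}(w-z+c)\big)K_j(w).
\end{equation}
Hence (R2) amounts to
\[
[h_i^+(z),E_j^\pm(w)]=\pm\gamma_{ij}(z-w)E_j^\pm(w),\quad
[h_i^-(z),E_j^\pm(w)]=\pm\tau_{ij}(w-z)E_j^\pm(w).
\]
These are equivalent to the singular and regular parts of (L2) in $z$.

Assume (R1) and (R2). For any signs $\epsilon_s$, moving the factors $K$ gives
\begin{equation}\label{product}
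x_{i_1}^{\epsilon_1}(z_1)\cdots x_{i_m}^{\epsilon_m}(z_m)\prod_sK_{i_s}(z_s)
=\prod_{s<t}g_{i_si_t}(z_s-z_t)^{\epsilon_t/2}\,E_{i_1}^{\epsilon_1}(z_1)\cdots E_{i_m}^{\epsilon_m}(z_m).
\end{equation}
Multiply (R3) and (R4) on the right by $K_i(z)K_j(w)$. The results are (L3) and (L4), because
\begin{gather*}
g_{ij}(-x)=g_{ij}(x)^{-1},\qquad(x\mp b_{ij}\hbar)g_{ij}(x)^{\pm1/2}=\varphi_{ij}(x),\\
H_i^+(w)K_i(w)^2=1,\qquad H_i^-(w-c)K_i(w-2c)K_i(w)=C_i(w-c).
\end{gather*}
By \eqref{product} we also have $\Phi_{ij}^\pm=N_{ij}^\pm K_i(z_1)\cdots K_i(z_n)K_j(w)$. So the assertions on $\Phi_{ij}^\pm$ follow from Proposition \ref{serre}.

Finally, work modulo $\hbar^k$. Each of (L1)--(L4) shows that some $[a(z),b(w)]_f$, with $f$ invertible, is killed by a power of $z-w$. For large $m$, $x^mf(x)^{-1}$ is a polynomial. Multiplying by it at $x=z-w$ gives locality.
\end{proof}

\begin{prop}\label{transfer}
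Let $V$ be an $\hbar$-adic vertex algebra with vectors $\mathsf b_i,\mathsf e_i^\pm$. If the fields $B_i(z)=Y_W(\mathsf b_i,z)$ and $E_i^\pm(z)=Y_W(\mathsf e_i^\pm,z)$ satisfy (L1)--(L5) on one faithful module $W$, then they do so on every module.
\end{prop}

\begin{proof}
Let $T$ be the translation operator of $V$. By Lemma \ref{iterate}(2), on any module $C_i(w-c)$ is the vertex operator of $e^{-cT}\exp(-2\hbar(\mathsf b_i)_{-1})\vac\in\vac+\hbar V$. With Lemma \ref{iterate}(1), each of (L1)--(L4) therefore takes the form
\[
\sum_{m\ge0}Y_W(v^m,w)\partial_w^m\delta(z,w)=0,
\]
where the vectors $v^m\in V$ tend to $0$ and do not depend on $W$. Such a relation holds if and only if all $Y_W(v^m,w)$ vanish. Faithfulness gives $v^m=0$, so (L1)--(L4) hold on every module.

In particular, $\Phi_{ij}^\pm$ is truncated on every module. By Lemma \ref{iterate}(3), (L5) reads $Y_W(v(\xi_1,\dots,\xi_n),w)=0$ with a vector independent of $W$, and the same argument applies.
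\end{proof}

\subsection{The vertex algebra $\V_A(\ell)$}
A \emph{vacuum vector} in a $D$-module is a vector killed by $h_{i,n}$ and $x_{i,n}^\pm$ for all $n\ge0$. Let $\mathcal J$ be the left ideal generated by these elements, and let $\V_A(\ell)$ be the quotient of $D$ by the closure of $\{y\mid\hbar^ky\in\mathcal J\text{ for some }k\}$. It is topologically free (see \cite[Section 3.1]{KL1}) and restricted by Lemma \ref{restricted}. With $\vac$ the class of $1$, it is universal among restricted modules with a vacuum vector. Thus it is the universal vacuum module of \cite[Theorem 5.13]{KL1}.

Our first main result is the following.

\begin{thm}\label{main1}
Let $A$ be any symmetrizable GCM and let $\ell\in\C$.

(1) There is a unique $\hbar$-adic vertex algebra structure on $\V_A(\ell)$ with vacuum $\vac$ such that $B_i(z)=Y(\mathsf b_i,z)$ and $E_i^\pm(z)=Y(\mathsf e_i^\pm,z)$ for some vectors $\mathsf b_i,\mathsf e_i^\pm$.

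(2) For each topologically free module $W$, the equalities
\[
B_i(z)=Y_W(\mathsf b_i,z),\qquad E_i^\pm(z)=Y_W(\mathsf e_i^\pm,z)
\]
define a bijection between the restricted $D$-module structures and the $\V_A(\ell)$-module structures on $W$. This is an isomorphism of $\R_\ell(A)$ with the category of $\V_A(\ell)$-modules.
\end{thm}

\begin{proof}
Write $V=\V_A(\ell)$. The derivation of the free algebra which sends each $h_i(z)$ and $x_i^\pm(z)$ to its derivative preserves the relations and $\mathcal J$. It induces an operator $T$ on $V$ with $T\vac=0$ and $[T,a(z)]=\partial_za(z)$ for $a=B_i,E_i^\pm$. These fields are local by Theorem \ref{presentation}, and they send $\vac$ into $V[[z]]$. Inverting \eqref{newfields} shows that their modes, together with $\hbar$, generate $V/\hbar^kV$ from $\vac$.

Apply the existence theorem (see \cite{FKRW}, \cite[Section 5.7]{LL}) to these fields and the constant field $\hbar$. We get a unique vertex algebra structure on each $V/\hbar^kV$. Passing to the limit proves (1).

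By Theorem \ref{presentation} and Proposition \ref{transfer}, applied to the faithful module $V$, every $V$-module is a restricted $D$-module. Conversely, let $W$ be restricted. By Lemma \ref{local}, the fields $B_i(z),E_i^\pm(z)$ on $W$ lie in an $\hbar$-adic vertex algebra $L$ for which $W$ is faithful. By Proposition \ref{transfer}, their vertex operators make $L$ itself a restricted $D$-module, and by \eqref{newfields} $1_W$ is a vacuum vector.

Hence there is a $D$-module map $V\to L$ with $\vac\mapsto1_W$. It intertwines the vertex operators of the generators, so it is a homomorphism of $\hbar$-adic vertex algebras. This makes $W$ a $V$-module as required. Since $\mathsf b_i,\mathsf e_i^\pm$ generate $V$ topologically, the two constructions are mutually inverse and preserve morphisms.
\end{proof}

This structure agrees modulo $\hbar$ with the nonlocal one of \cite{KL1}, because the generating fields do.

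\section{Induced modules and their classical limits}

Let $\g$ be the derived algebra of the Kac-Moody algebra $\g(A)$. We normalize its generators and invariant form by
\[
[e_i,f_j]=\delta_{ij}r_i^{-1}h_i,\quad[h_i,e_j]=b_{ij}e_j,\quad[h_i,f_j]=-b_{ij}f_j,\quad(h_i|h_j)=b_{ij}.
\]
Let $\wh\g=\g\ot\C[t,t^{-1}]\oplus\C\bk$ be its affinization, and write $y(n)=y\ot t^n$. For $N\in\{0,1\}$, let $M_N$ be the $\wh\g$-module of level $\ell$ induced from a vector $w_0$ killed by $\g\ot t^N\C[t]$. In this section, we show that $M_N$ is a quotient of a restricted $D$-module.

\subsection{Shuffle algebras}
Fix a sign $\pm$. Let $F=F^\pm$ be the free $\C[\hbar]$-algebra on the $x_{i,n}=x_{i,n}^\pm$, graded by assigning the simple root $\alpha_i$ to $x_{i,n}$. We write $x_{i_1,n_1}\cdots x_{i_k,n_k}$ as $z_1^{n_1}\cdots z_k^{n_k}[\mathbf i]$, where $\mathbf i=i_1\cdots i_k$, and give $z_s$ the color $i_s$.

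For $\beta=\sum k_i\alpha_i$, take $k_i$ variables of each color $i$. Let $\Lambda_\beta$ be the ring of Laurent polynomials over $\C[\hbar]$ in these variables which are symmetric in each color. It acts on $F_\beta$ by multiplication. Define a $\Lambda_\beta$-linear map to rational functions by
\[
\sh(f[\mathbf i])=\operatorname{Sym}\Big(f\prod_{s<t}\zeta_{i_si_t}(z_s-z_t)\Big),\qquad\zeta_{ij}(x)=1\pm\frac{b_{ij}\hbar}x,
\]
where $\operatorname{Sym}$ sums over all color-preserving assignments of the variables. Then $\sh(uv)$ is the sum of $\sh(u)(z')\sh(v)(z'')\prod\zeta(z'-z'')$ over all splittings of the variables. So $J=J^\pm=\ker\sh$ is an ideal. The quotient $S=S^\pm=F/J$ is a submodule of a free $\C[\hbar]$-module. Hence it is free, and $J$ is a direct summand of $F$. Let $S_{\ge N}$ be the subalgebra generated by the $x_{i,n}$ with $n\ge N$.

For $\beta=\beta'+\beta''$, set
\[
\Delta(f[\mathbf i])=\sum f\prod g_{i_si_t}(z_s-z_t)^{\pm1}\,[\mathbf i']\ot[\mathbf i''].
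\]
The sum runs over the splittings of $\mathbf i$ into complementary subwords $\mathbf i',\mathbf i''$ of degrees $\beta',\beta''$. The product runs over the pairs $s<t$ with $s$ in $\mathbf i''$ and $t$ in $\mathbf i'$, and its factors are regarded as rational functions. The denominators are cleared by
\[
Z=\prod(z'-z''\pm b_{ij}\hbar)\in\Lambda_{\beta'}\ot\Lambda_{\beta''},
\]
where $z'$ and $z''$ range over the variables of the two factors and $i,j$ are their colors.

\begin{lem}\label{shuffle}
(1) $J$ contains the coefficients of (R4) and (R5).

(2) $Z\Delta(J_\beta)\subset J\ot F+F\ot J$.

(3) The kernel of $F/\hbar F\to S/\hbar S$ is generated by Lie polynomials in the $x_{i,n}$.

(4) The map $S_{\ge N}/\hbar S_{\ge N}\to S/\hbar S$ is injective.
\end{lem}

\begin{proof}
(1) For (R4), use $(x\mp b_{ij}\hbar)\zeta_{ij}(x)=(x\pm b_{ij}\hbar)\zeta_{ij}(-x)$. Set $u_k=(\operatorname{ad}x_{i,0})^kx_{j,0}$. The coefficients of (R5) are $\Lambda$-multiples of $u_{1-a_{ij}}$.

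The function $\sh(u_k)$ is homogeneous of degree $0$ in $z_1,\dots,z_k,w,\hbar$. It is divisible by $\hbar^k$, since $\zeta\equiv1$ modulo $\hbar$. By symmetry it has no poles at $z_s=z_t$, and its poles at $z_s=w$ are at most simple. Thus $\sh(u_k)=\lambda_k\hbar^k\prod_s(z_s-w)^{-1}$ with $\lambda_k\in\C$. Taking one more commutator and comparing lowest terms in $\hbar$ gives
\[
\lambda_{k+1}=\pm2\lambda_k\sum_{s=1}^{k+1}\Big(b_{ij}+\sum_{t\ne s}b_{ii}\frac{z_s-w}{z_s-z_t}\Big)=\pm2r_i(k+1)(a_{ij}+k)\lambda_k.
\]
Hence $\lambda_{1-a_{ij}}=0$.

(2) Since $\zeta_{ij}(x)=g_{ij}(x)^{\pm1}\zeta_{ij}(-x)$, we have $(\sh\ot\sh)(Z\Delta u)=\sh(u)\prod(z'-z'')$. The kernel of $\sh\ot\sh$ is $J\ot F+F\ot J$, by flatness over $\C[\hbar]$.

(3) Modulo $\hbar$, $Z\Delta$ is $Z_0=\prod(z'-z'')$ times a component of the coproduct for which the $x_{i,n}$ are primitive. Grade $(S/\hbar S)_{\beta'}\ot(S/\hbar S)_{\beta''}$ by the degree in the variables $z'$. The top homogeneous part of $Z_0$ is an invertible monomial, so $Z_0$ acts injectively. By (2), the coproduct descends to $S/\hbar S$. By the Milnor-Moore theorem, $S/\hbar S$ is the enveloping algebra of the Lie algebra generated by the $x_{i,n}$.

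(4) Let $\pi\in\Lambda_\beta$ be the product of all the variables. Then $(S_{\ge N})_\beta=\pi^N(S_{\ge0})_\beta$ and $S_\beta=(S_{\ge0})_\beta[\pi^{-1}]$. So it suffices to show that the $\pi$-power torsion submodule $G$ of $(S_{\ge0}/\hbar S_{\ge0})_\beta$ is zero. It is finitely generated over the Noetherian ring of symmetric polynomials, and hence is killed by some $\pi^m$. The operator $\partial=\sum_s\partial_{z_s}$ commutes with $\sh$, so it preserves $G$ and the annihilator of $G$. Some power of $\partial$ sends $\pi^m$ to a nonzero constant. Thus $G=0$.
\end{proof}

\subsection{Triangular decomposition and induction}
Let $\HH$ be the free $\C[\hbar]$-module on the ordered monomials in the $h_{i,n}$.

\begin{lem}\label{triangular}
There is a quotient algebra $D'$ of $D$ which multiplication identifies with the completion of $S^-\ot\HH\ot S^+$.
\end{lem}

\begin{proof}
Let $\wt D$ be defined by (R1)--(R3) only. We apply the diamond lemma \cite{Be} over $\C[\hbar]/(\hbar^k)$. Well-order the generators so that $x^-<h<x^+$, and compare words by the number of letters $x^\pm$, then by length, then lexicographically.

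The $h$'s have scalar commutators and act on each $x_j^\pm(w)$ by scalar series. So only the ambiguities $x^+hx^-$ need a check. They are resolvable if $\operatorname{ad}h_j^+(u)$ and $\operatorname{ad}h_j^-(u)$ multiply $[x_i^+(z),x_i^-(w)]$ and the right side of (R3) by the same series. With $\gamma=\gamma_{ij}$, the two multipliers on the left are
\[
\gamma(u-z)-\gamma(u-w),\qquad\gamma(z-u+c)-\gamma(w-u-c).
\]
At $z=w$ they become $0$ and $\gamma(w-u+c)-\gamma(w-u-c)$. At $z=w-2c$ they become $\gamma(u-w+2c)-\gamma(u-w)$ and $0$. By (R1), these are the multipliers of $H_i^+(w)$ and $H_i^-(w-c)$, respectively. Therefore $\wt D$ is the completion of $F^-\ot\HH\ot F^+$.

Let $\mathcal I^+$ and $\mathcal I^-$ be the closures of $F^-\HH J^+$ and $J^-\HH F^+$. They are a left and a right ideal, respectively, and both are direct summands of $\wt D$. Let $u\in J_\beta^\pm$. Then $[h_{j,n},u]$ lies in the closure of $\Lambda_\beta u$. Take $\beta''=\alpha_j$ in the definition of $\Delta$, and identify $F_{\alpha_j}$ with $\C[\hbar][t,t^{-1}]$. By (R3) and \eqref{conj},
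\[
\pm2r_j\hbar\,[u,x_{j,n}^\mp]=\Res_t\Big(t^n(\Delta u)_\infty H_j^+(t)-(t\pm2c)^n(\Delta u)_0H_j^-(t\pm c)\Big),
\]
where the subscripts denote the expansions at $t=\infty$ and $t=0$. By Lemma \ref{shuffle}(2), $Z\Delta u\in J^\pm[t,t^{-1}]$. Modulo any $\hbar^k$, both expansions of $Z^{-1}$ have coefficients in $\Lambda_{\beta-\alpha_j}$. Hence the right side lies in $\mathcal I^\pm$, and so does $[u,x_{j,n}^\mp]$.

Thus $\mathcal I^\pm$ are two-sided ideals. By Lemma \ref{shuffle}(1), we may take $D'=\wt D/(\mathcal I^++\mathcal I^-)$.
\end{proof}

\begin{prop}\label{induced}
For $N\in\{0,1\}$ there exist $W\in\R_\ell(A)$, a vector $w\in W$ and a surjection $W/\hbar W\to M_N$ which sends $w$ to $w_0$ and intertwines $x_{i,n}^+,x_{i,n}^-,h_{i,n}$ with $e_i(n),f_i(n),h_i(n)$. For $N=0$, $w$ is a vacuum vector. In particular, $\V_A(\ell)\ne0$.
\end{prop}

\begin{proof}
Modulo $\hbar$, (R1)--(R3) become the Lie relations
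\begin{gather*}
[h_{i,m},h_{j,n}]=mb_{ij}\delta_{m+n,0}\bk,\qquad[h_{i,m},x_{j,n}^\pm]=\pm b_{ij}x_{j,m+n}^\pm,\\
[x_{i,m}^+,x_{j,n}^-]=\delta_{ij}r_i^{-1}(h_{i,m+n}+m\delta_{m+n,0}\bk),
\end{gather*}
with $\bk=\ell$. Let $\mathfrak j^\pm$ be the space of Lie polynomials in the $x^\pm_{i,n}$ which vanish in $S^\pm/\hbar S^\pm$. Let $\fL$ be the Lie algebra defined by the relations above and $\mathfrak j^\pm=0$, with $\bk$ a central generator. By Lemma \ref{shuffle}(3), $D'/\hbar D'=U(\fL)/(\bk-\ell)$.

We claim that $\mathfrak j^\pm$ vanishes in $\wh\g$, so that $\fL$ maps onto $\wh\g$. Let $y\in\mathfrak j^+$ be nonzero and homogeneous. Its height is at least $2$, so the relations above express $[y,x_{j,0}^-]$ as a Lie polynomial in the $x^+_{i,n}$. This polynomial lies in $\mathfrak j^+$ by Lemma \ref{triangular}. By induction on the height, the image of $y$ in $\wh\g$ commutes with all $f_j(0)$. Hence it is zero by \cite[Lemma 1.5]{Kac}. The same argument applies to $\mathfrak j^-$.

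Write $H_i^+(z)=1+2\hbar\sum_{n\ge0}H_{i,n}z^{-n-1}$ and $\HH^+=\C[\hbar][h_{i,n}:n\ge0]$. Let $\mathcal Y$ be the completion of $S^-_{\ge N}\ot\HH^+\ot S^+_{\ge N}$. By Lemma \ref{shuffle}(4), the map $\mathcal Y\to D'$ is injective modulo $\hbar$. For $m,n\ge0$, the commutator $[h_{i,m},x_{j,n}^\pm]$ involves only modes of index at least $n$, and
\begin{equation}\label{yangian}
[x_{i,m}^+,x_{j,n}^-]=\delta_{ij}r_i^{-1}H_{i,m+n}.
\end{equation}
So $\mathcal Y$ is a subalgebra. Its generators generate a Lie subalgebra $\mathfrak y\subset\fL$, and $\bk\notin\mathfrak y$, as one sees in $\wh\g$. By the PBW theorem, $\mathcal Y/\hbar\mathcal Y=U(\mathfrak y)$, and $D'/\hbar D'$ is a free right module over it. Both algebras are topologically free. Lifting a basis therefore shows that $D'/\hbar^kD'$ is free over $\mathcal Y/\hbar^k\mathcal Y$ for every $k$.

Let $\mathcal K\subset\mathcal Y$ be the closed span of the products $y^-by^+$ in which $y^-$ or $y^+$ has nonzero root degree, or $b$ lies in the ideal generated by the $H_{i,n}$ with $n\ge N$. By \eqref{yangian}, $\mathcal K$ is a left ideal. Since $H_{i,n}\equiv h_{i,n}$ modulo $\hbar$, the quotient $\mathcal Y/\mathcal K$ is $\C[[\hbar]]$ for $N=0$ and $\C[h_{i,0}:i\in I][[\hbar]]$ for $N=1$.

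Hence the completion $W$ of $D'\ot_{\mathcal Y}(\mathcal Y/\mathcal K)$ is topologically free. It is restricted by Lemma \ref{restricted}, applied to $w=1\ot1$. Finally, $M_N$ is a $D'/\hbar D'$-module generated by $w_0$, and $\mathcal Kw_0=0$. This gives the required surjection.
\end{proof}

\section{Nontriviality of the deformation}

In this section, we compare $\R_\ell(A)$ with the categories which do not depend on $\hbar$.

\begin{de}
A $\C[[\hbar]]$-linear category is \emph{constant} if it is $\C[[\hbar]]$-linearly equivalent to the category of $U[[\hbar]]$-modules for some nonlocal vertex algebra $U$ over $\C$.
\end{de}

The equivalence is not required to preserve underlying $\C[[\hbar]]$-modules.

\subsection{Lifting functors}
Let $\CC$ be either $\R_\ell(A)$ or a category of $U[[\hbar]]$-modules. A submodule of $W\in\CC$ is \emph{open} if it contains some $\hbar^kW$. It is then an object of $\CC$. Let $\CC^\tor$ be the abelian category of quotients $W/W'$ with $W'$ open, with all module homomorphisms. Let $\CC_0$ be its full subcategory of objects killed by $\hbar$.

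For $U[[\hbar]]$, the category $\CC^\tor$ consists of all $U$-modules $M$ with a nilpotent endomorphism $\hbar$, because such an $M$ is a quotient of $M[[\hbar]]$.

\begin{lem}\label{torsion}
A $\C[[\hbar]]$-linear equivalence between two categories $\CC$ of the above kinds induces a $\C[[\hbar]]$-linear equivalence between the categories $\CC^\tor$.
\end{lem}

\begin{proof}
Kernels of morphisms lie in $\CC$, so monomorphisms are injective. Thus the open submodules of $W$ are the subobjects through which some $\hbar^k1_W$ factors. An equivalence therefore matches the lattices of open submodules, compatibly with direct sums and preimages. It also respects images under projections, since the image of $\Gamma$ is the least open submodule whose preimage contains $\Gamma$.

A homomorphism $W_1/W_1'\to W_2/W_2'$ is the same as its graph, namely an open submodule $\Gamma\subset W_1\oplus W_2$ with
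\[
\Gamma+(W_1'\oplus W_2)=W_1\oplus W_2,\qquad\Gamma\cap(W_1'\oplus W_2)=W_1'\oplus W_2'.
\]
The graph of a composite is $\mathrm{pr}_{13}(\mathrm{pr}_{12}^{-1}\Gamma\cap\mathrm{pr}_{23}^{-1}\Gamma')$. So we obtain an equivalence of abelian categories. The map induced by $f:W_1\to W_2$ has graph $(f,-1)^{-1}W_2'$. Taking $f$ to be a scalar gives $\C[[\hbar]]$-linearity.
\end{proof}

A \emph{lifting of order $n$} is a $\C$-linear functor $Q:\CC_0\to\CC^\tor$ with a natural isomorphism $Q(M)/\hbar Q(M)\cong M$, such that $\hbar^{n+1}Q(M)=0$ and $\hbar^n$ induces an isomorphism $M\to\hbar^nQ(M)$. The last two conditions say that $Q(M)$ is free over $\C[\hbar]/(\hbar^{n+1})$.

The next result is a categorical form of exponentiating a derivation.

\begin{prop}\label{extend}
If $\CC$ is constant, then every lifting $Q$ of order $1$ is the reduction modulo $\hbar^2$ of a lifting $Q_2$ of order $2$.
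\end{prop}

\begin{proof}
By Lemma \ref{torsion}, we may assume that $\CC$ is the category of $U[[\hbar]]$-modules. Forgetting $\hbar$, regard $Q$ as an endofunctor of the category of $U$-modules. There is a natural exact sequence
\[
0\to M\xrightarrow{\iota_M}QM\xrightarrow{\pi_M}M\to0,
\]
and $\hbar$ acted as $\varepsilon_M=\iota_M\pi_M$. Consider the following maps defined on $QQM$:
\[
\pi_1=Q(\pi_M),\quad\pi_2=\pi_{QM},\quad\varepsilon_1=Q(\varepsilon_M),\quad\varepsilon_2=\varepsilon_{QM}.
\]
We have $\varepsilon_s^2=0$ and $\pi_s\varepsilon_s=0$. Naturality gives
\begin{gather*}
\pi_1\varepsilon_2=\varepsilon_M\pi_1,\quad\pi_2\varepsilon_1=\varepsilon_M\pi_2,\quad\pi_M\pi_1=\pi_M\pi_2,\quad\pi_1\iota_{QM}=\varepsilon_M,\\
\varepsilon_1\varepsilon_2=\varepsilon_2\varepsilon_1=\iota_{QM}\iota_M\pi_M\pi_2.
\end{gather*}

Set $Q_2M=\ker(\pi_1-\pi_2)$, with $\hbar$ acting as $\varepsilon_1+\varepsilon_2$. The first two identities show that this action is defined and that $\pi_2:Q_2M\to QM$ commutes with $\hbar$. The next two show that every element of $QQM$ can be moved into $Q_2M$ by adding an element of $\iota_{QM}(QM)=\ker\pi_2$. So $\pi_2$ maps $Q_2M$ onto $QM$, and its kernel is $\iota_{QM}\iota_M(M)$. By the last identity, $\hbar^2=2\varepsilon_1\varepsilon_2$ induces an isomorphism of $M$ onto this kernel, and $\hbar^3=0$.
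\end{proof}

We now construct a lifting of order $1$ for $\R_\ell(A)$ by comparing $\hbar$ with $-\hbar$.

\begin{lem}\label{opposite}
Let $W\in\R_\ell(A)$. The fields $h_i(z)$ and
\[
\bar x_i^+(z)=x_i^+(z)H_i^+(z)^{-1},\qquad\bar x_i^-(z)=H_i^-(z+c)^{-1}x_i^-(z+2c)
\]
satisfy (R1)--(R5) with $\hbar$ replaced by $-\hbar$. Letting $\hbar$ act as $-\hbar$, they define a module $\overline W\in\R_\ell(A)$.
\end{lem}

\begin{proof}
The substitution fixes $\gamma_{ij}$, changes the sign of $c$ and inverts $H_i^\pm(z)$. It leaves (R1) unchanged. Relation (R2) follows from \eqref{hK} and
\[
[h_i^+(z),H_j^-(w+c)^{-1}]=\big(\gamma_{ij}(z-w-2c)-\gamma_{ij}(z-w)\big)H_j^-(w+c)^{-1}.
\]
In $\bar x_i^+(z)\bar x_j^-(w)$, moving $H_i^+(z)^{-1}$ to the right produces $g_{ij}(z-w)$. Then moving $H_j^-(w+c)^{-1}$ to the left produces its inverse. Hence
\begin{align*}
[\bar x_i^+(z),\bar x_j^-(w)]&=H_j^-(w+c)^{-1}[x_i^+(z),x_j^-(w+2c)]H_i^+(z)^{-1}\\
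&=-\frac{\delta_{ij}}{2r_i\hbar}\big(H_i^+(w)^{-1}\delta(z,w)-H_i^-(w+c)^{-1}\delta(z,w+2c)\big),
\end{align*}
which is (R3). By \eqref{conj}, collecting the factors $H$ in $\bar x_{i_1}^\pm(z_1)\cdots\bar x_{i_m}^\pm(z_m)$, on the right for $+$ and on the left for $-$, produces $\prod_{s<t}g_{i_si_t}(z_s-z_t)^{\mp1}$. As $(x\pm b_{ij}\hbar)g_{ij}(x)^{\mp1}=x\mp b_{ij}\hbar$, this gives (R4). It also shows that the new $N_{ij}^\pm$ is the old one, up to invertible factors and a common shift of the variables. The set $\{\xi_s\}$ is stable under negation, so (R5) follows from Proposition \ref{serre}.
\end{proof}

\begin{prop}\label{first}
The category $\R_\ell(A)$ has a lifting $Q(M)=M[\hbar]/(\hbar^2)$ of order $1$, in which $h_i(z)$, $x_i^+(z)$ and $x_i^-(z)$ act respectively as
\[
h_i(z),\qquad x_i^+(z)+\hbar\,x_i^+(z)h_i^+(z),\qquad x_i^-(z)-\hbar\big(h_i^-(z)+\ell\partial_z\big)x_i^-(z).
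\]
\end{prop}

\begin{proof}
The formulas are functorial in $M$, so we only need to show that $Q(M)\in\R_\ell(A)^\tor$. Each $M$ is a quotient of some $W/\hbar W$, so we may assume $M=W/\hbar W$. The pairs $(w,w')$ with $w-w'\in\hbar W$ form an open submodule of $W\oplus\overline W$. Map it onto $M\oplus\hbar M$ by
\[
(w,w')\mapsto\Big[\frac{w+w'}2\Big]+\hbar\Big[\frac{w-w'}{2\hbar}\Big],
\]
where brackets denote classes in $M$. This map commutes with $\hbar$, which acts on pairs as $(\hbar,-\hbar)$. It carries the action $(y,\bar y)$ of a generator to $y+\hbar y'$, where $y'$ is the reduction of $(y-\bar y)/2\hbar$. These are the stated operators.
\end{proof}

\subsection{The obstruction}
Our second main result is the following.

\begin{thm}\label{main2}
Let $A$ be a symmetrizable GCM which is not of finite type, and let $\ell\in\C$. Then $\R_\ell(A)$ is not constant. In particular, the $\hbar$-adic vertex algebra $\V_A(\ell)$ is not isomorphic to $(\V_A(\ell)/\hbar\V_A(\ell))[[\hbar]]$.
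\end{thm}

\begin{proof}
Suppose that $\R_\ell(A)$ is constant. By Proposition \ref{extend}, the lifting of Proposition \ref{first} extends to a lifting $Q_2$ of order $2$. By Proposition \ref{induced}, we may apply $Q_2$ to $M=M_1$.

The Lie algebra $\g$ acts on $M$ by $D$-endomorphisms through $\rho(y)(uw_0)=-uy(0)w_0$, where $u\in U(\wh\g)$. Put $y*v=y(0)v+\rho(y)v$, so that $y*w_0=0$. On $Q_2M$ consider the operators
\[
\hat e_i=x_{i,0}^++Q_2(\rho(e_i)),\quad\hat f_i=x_{i,0}^-+Q_2(\rho(f_i)),\quad\hat h_i=h_{i,0}+Q_2(\rho(h_i)).
\]
Since $Q_2$ is a $\C$-linear functor, (R2) and (R3) give
\[
[\hat h_i,\hat e_j]=b_{ij}\hat e_j,\qquad[\hat e_i,\hat f_j]=\delta_{ij}r_i^{-1}\hat h_i.
\]

Identify $Q_2M$ with $M[\hbar]/(\hbar^3)$, compatibly with $QM=M[\hbar]/(\hbar^2)$. For $y=e_i,f_i,h_i$, write $\hat y=(y*)+\hbar y'+\hbar^2y''$ with $y',y''\in\End_\C M$. By Proposition \ref{first},
\[
h_i'=0,\qquad e_i'=\sum_{s\ge0}e_i(-s-1)h_i(s),\qquad f_j'=-\sum_{s\ge0}h_j(-s-1)f_j(s).
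\]
Apply the two relations to $w_0$ and take the coefficients of $\hbar^2$:
\begin{align}
h_i*e_j''w_0-e_j*h_i''w_0&=b_{ij}e_j''w_0,\label{second1}\\
e_i*f_j''w_0-f_j*e_i''w_0+[e_i',f_j']w_0&=\delta_{ij}r_i^{-1}h_i''w_0.\label{second2}
\end{align}

Under $*$, we have $M\cong U(\g\ot t^{-1}\C[t^{-1}])\ot U(\g)$ with the adjoint action. Its component of $t$-degree $-2$, modulo $\g(-2)\ot U(\g)$, is $S^2\g\ot U(\g)$. Only the terms with $s=0$ contribute to the images of $e_i'f_j'w_0$ and $f_j'e_i'w_0$ in this space. These images are
\[
-e_ih_j\ot h_if_j\qquad\text{and}\qquad-e_ih_j\ot f_jh_i+\delta_{ij}r_i^{-1}h_i^2\ot h_i.
\]

Choose an indecomposable block $A'$ of $A$ which is not of finite type, and restrict $i,j$ to it. Let $\fa$ be the quotient of $\g(A')$ by its center. Compose the projection $M\to S^2\g\ot U(\g)$ with the equivariant projection $U(\g)\to\g$ given by symmetrization, the natural map $\g\to\fa$, and the flip. We get a $\g$-module map $p:M\to\fa\ot S^2\fa$ which preserves root degrees, with
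\[
p([e_i',f_j']w_0)=b_{ij}f_j\ot e_ih_j-\delta_{ij}r_i^{-1}h_i\ot h_i^2.
\]

Apply $p$ to \eqref{second1} and take the component of degree $\alpha_j$. This shows that $p(h_i''w_0)_0$ is killed by all $e_j$, so it is zero by Lemma A(1) of the Appendix. Then \eqref{second2} shows that $u_i=-p(e_i''w_0)_{\alpha_i}$ and $v_j=-p(f_j''w_0)_{-\alpha_j}$ satisfy
\[
e_i\cdot v_j-f_j\cdot u_i=b_{ij}f_j\ot e_ih_j-\delta_{ij}r_i^{-1}h_i\ot h_i^2.
\]
This contradicts Lemma A(2). The last assertion follows from Theorem \ref{main1}.
\end{proof}

For completeness, we check that the hypothesis on $A$ cannot be dropped. The argument rests on the familiar principle that a conformal vector rules out deformations of nonzero weight. For $A$ of finite type, call $\ell$ \emph{non-critical} if the sum of $2\ell(\cdot|\cdot)$ and the Killing form is non-degenerate.

\begin{prop}\label{finite}
If $A$ is of finite type and $\ell$ is non-critical, then $\R_\ell(A)$ is constant.
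\end{prop}

\begin{proof}
Let $V=\V_A(\ell)$, and let $U=M_0$ be the universal affine vertex algebra. By Garland's presentation of $\wh\g$, $V/\hbar V$ is a quotient of $U$ (see \cite[Section 5.2]{KL1}). Proposition \ref{induced} provides an inverse map, so $V/\hbar V=U$. By homogeneity of the relations, each $V/\hbar^kV$ is a graded vertex algebra in which $\mathsf b_i,\mathsf e_i^\pm$ have weight $1$ and $\hbar$ has weight $-1$. Let $d$ be the weight operator. On $U$, the Sugawara vector $\omega$ satisfies $\omega_0=T$ and $\omega_1=d$.

Let $\theta$ be a derivation of $U$ of weight $n\ge1$, and put $v=\theta\omega$. Then $v_0=[\theta,T]=0$ and $v_1=[\theta,d]=-n\theta$. By skew symmetry, $0=v_0\omega=T((n+1)v-Ty)$ for some $y$ of weight $n+1$. Vectors killed by $T$ are central, hence killed by $\omega_1$. So $(n+1)v=Ty$, and $\theta=y_0/(n(n+1))$ is inner.

Lift $\omega$ to $\wt\omega\in V$ of weight $2$. If $\wt\omega_0-T$ is divisible by $\hbar^k$, its leading term is a derivation of $U$ of weight $k+1$. This term can be removed by changing $\wt\omega$ by an element of $\hbar^kV$ of weight $2$. In the limit we get $\wt\omega_0=T$.

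Now $\nabla=\wt\omega_1-d$ is a $\C$-linear derivation of $V$, and it acts as $k$ on $\hbar^kV/\hbar^{k+1}V$. So $\ker\nabla$ is a subalgebra which maps isomorphically onto $U$. Hence $V\cong U[[\hbar]]$, and Theorem \ref{main1} applies.
\end{proof}

\section*{Appendix. A technical result on Kac-Moody algebras}

Here $A$ is an indecomposable symmetrizable GCM which is not of finite type, and $\fa$ is the quotient of $\g(A)$ by its center. Part (2) below is in the same spirit as the appearance of infinite sums over positive roots for Kac-Moody Yangians in \cite{GNW}.

\begin{lemA}
(1) In each of $\fa$, $S^2\fa$ and $\fa\ot S^2\fa$, no nonzero vector is killed by all $e_i$, and no nonzero vector is killed by all $f_i$.

(2) There are no $u_i,v_j\in\fa\ot S^2\fa$ of degrees $\alpha_i,-\alpha_j$ such that, for all $i,j$,
\begin{equation*}\tag{A.1}
e_i\cdot v_j-f_j\cdot u_i=b_{ij}f_j\ot e_ih_j-\delta_{ij}r_i^{-1}h_i\ot h_i^2.
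\end{equation*}
\end{lemA}

\begin{proof}
By the \emph{height} of a tensor we mean the height of its first factor. We write $u^{(k)}$ for the component of $u$ of height $k$.

(1) A nonzero homogeneous vector of $\fa$ killed by all $e_i$ generates an ideal whose heights are bounded above. Every non-central ideal of $\g(A)$ contains the derived algebra \cite[Proposition 1.7]{Kac}. So there would be only finitely many roots, and $A$ would be of finite type \cite[Proposition 4.9]{Kac}. If a tensor is killed by all $e_i$, then its top component is killed by all $e_i\ot1$. This settles $S^2\fa\subset\fa\ot\fa$ and $\fa\ot S^2\fa$. The case of the $f_i$ is symmetric.

(2) Suppose that a solution exists. For any $m$ of degree $0$, the vectors $u_i-e_i\cdot m$ and $v_j-f_j\cdot m$ form another solution. We use this to shrink the range of heights.

Suppose that all $u_i$ have heights at most $k$ and all $v_j$ have heights at most $k-1$, where $k\ge1$. In height $k$, (A.1) reads
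\[
(e_i\ot1)v_j^{(k-1)}=(1\ot f_j)u_i^{(k)}.
\]
By (1), the maps $\mathbf e=(e_i)_i$ on $\fa$ and $\mathbf f=(f_j)_j$ on $S^2\fa$ are injective. The displayed family, indexed by $(i,j)$, lies in the images of both $\mathbf e\ot1$ and $1\ot\mathbf f$, hence in the image of $\mathbf e\ot\mathbf f$. So there is $m$ of degree $0$ and height $k-1$ with
\[
u_i^{(k)}=(e_i\ot1)m,\qquad v_j^{(k-1)}=(1\ot f_j)m.
\]
Modifying the solution by $m$ lowers $k$. We may therefore assume that the $u_i$ have heights at most $0$ and the $v_j$ have heights at most $-1$.

Next suppose that all $u_i$ have heights at least $k+1$ and all $v_j$ have heights at least $k$, where $k\le-2$. Then $(1\ot e_i)v_j^{(k)}=(f_j\ot1)u_i^{(k+1)}$. The same argument gives $m$ of height $k+1\le-1$ which removes these components, and the upper bounds are preserved. In the end $u_i$ has height $0$, and $v_j=\sum_lf_l\ot y_{jl}$.

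In heights $-1$ and $0$, (A.1) now reads
\begin{align*}
\sum_lf_l\ot e_i\cdot y_{jl}-f_j\ot(\alpha_j\ot1)(u_i)&=b_{ij}f_j\ot e_ih_j,\\
r_i^{-1}h_i\ot y_{ji}-(1\ot f_j)u_i&=-\delta_{ij}r_i^{-1}h_i\ot h_i^2.
\end{align*}
By (1), the first equation forces $y_{jl}=0$ for $l\ne j$. The second shows that the image of $u_i$ in $(\fa/\C h_i)\ot S^2\fa$ is killed by all $1\ot f_j$. Hence $u_i=h_i\ot q_i$ with $q_i\in S^2\fa$ of degree $\alpha_i$. With $y_j=y_{jj}$, we obtain
\begin{equation*}\tag{A.2}
e_i\cdot y_j=b_{ij}(q_i+e_ih_j),\qquad f_j\cdot q_i=\delta_{ij}r_i^{-1}(y_i+h_i^2).
\end{equation*}

View $S^2\fa$ inside $\fa\ot\fa$. Let $k\ge1$ be minimal such that all $q_i$ have heights at most $k$ and all $y_j$ have heights at most $k-1$. In height $k$, the second equation of (A.2) gives $(1\ot f_j)q_i^{(k)}=0$ for all $j$, so $q_i^{(k)}=0$. If $k\ge2$, the first equation then gives $(e_i\ot1)y_j^{(k-1)}=0$ for all $i$. So $y_j^{(k-1)}=0$, contrary to minimality.

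Thus $k=1$, and $q_i$ has heights at most $0$. As $q_i$ is a symmetric tensor of degree $\alpha_i$, it is zero. Then (A.2) gives $y_i=-h_i^2$ and $e_i\cdot y_i=b_{ii}e_ih_i$. But $e_i\cdot(-h_i^2)=2b_{ii}e_ih_i$ and $e_ih_i\ne0$, a contradiction.
\end{proof}

\end{document}
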